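\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Left-invariant Tubes on Compact Lie Groups]{Left-invariant Grauert Tubes on Compact Lie Groups}
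\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grauert tube of a real analytic Riemannian manifold is entire if the adapted complex structure exists on the whole tangent bundle. Aslam, Burns and Irvine asked which left-invariant metrics on a compact connected Lie group have this property, and answered the question for $SU(2)$. We answer it for every group. The tube is entire if and only if the dual metric is a sum of non-negative invariant quadratic forms along a chain of subgroups. These metrics are the iterated Cheeger deformations of bi-invariant metrics, together with the limits in which some of the forms degenerate. No integrability is assumed. We show that an entire tube forces the geodesics to be finite trigonometric sums, and then produce the subgroups by applying the Borsuk--Ulam theorem to the Euler equations.
\end{abstract}

\maketitle

\section{Introduction}

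Let $(M,g)$ be a real analytic Riemannian manifold. Near the zero section, $TM$ has a unique complex structure for which $t+iy\mapsto y\dot\gamma(t)$ is holomorphic for every geodesic $\gamma$. This is the \emph{adapted complex structure}, and the resulting complex manifold is the \emph{Grauert tube} \cite{gs,ls,s1}. The tube is \emph{entire} if the structure is defined on all of $TM$.

Entire tubes are hard to come by. The sectional curvature must be non-negative \cite{ls}, but this is far from enough. Their general structure is only partly understood; see \cite{song} for recent progress on Burns' conjecture that they are affine varieties. The standard construction has two steps: bi-invariant metrics on compact Lie groups have entire tubes, and the property passes to Riemannian quotients \cite{a,s2}.

Left-invariant metrics on a compact group $G$ are a natural test of whether this construction is the only one. Aslam, Burns and Irvine \cite{abi} posed the problem of deciding which of them are entire. They showed that an entire tube must be the complex group $G_\C$, and they solved the problem for $SU(2)$, where the geodesic flow is the integrable motion of a free rigid body. They asked whether other groups can be treated, noting that their method seems to need explicit first integrals. Related completeness questions in dimension three are studied in \cite{efr,f}. We solve the problem for all groups.

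\begin{theorem}\label{main}
Let $g$ be a left-invariant Riemannian metric on a compact connected Lie group $G$, and let $H(p)=\frac12|p|^2$ be its Hamiltonian on $\g^*$. The Grauert tube of $g$ is entire if and only if there are closed connected subgroups
\[
G=K_0\supset K_1\supset\dots\supset K_m
\]
and non-negative $K_j$-invariant quadratic forms $Q_j$ on $\fk_j^*$ such that
\begin{equation}\label{chain}
H(p)=Q_0(p)+Q_1(p|_{\fk_1})+\dots+Q_m(p|_{\fk_m}).
\end{equation}
\end{theorem}

For $SU(2)$ this gives the forms $a|p|^2+cp_3^2$ with $a>0$ and $c\ge0$, which is the result of \cite{abi}. When all the $Q_j$ are definite, \eqref{chain} is obtained from a bi-invariant metric by repeating Cheeger's deformation \cite{c,bfstw}, and the tube is known to be entire by \cite{a,s2}. The substance of the theorem is that nothing else occurs. In particular, an entire metric on a non-trivial group is always right-invariant under a circle, and its geodesics are products of one-parameter subgroups. The non-compact case reduces to the compact one.

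\begin{corollary}\label{noncompact}
A simply connected Lie group with a left-invariant Riemannian metric has an entire tube if and only if it is isometric to $\R^l\times K$, where $K$ is a compact Lie group with a metric of the form \eqref{chain}.
\end{corollary}

The paper is organized as follows. In section \ref{s2} we measure the growth of regular functions on $G_\C$ along complexified geodesics. The main estimate is a version of the openness property of plurisubharmonic weights \cite{be,gz}, proved by the usual cut-off and $\bar\partial$ argument.

In section \ref{s3} we show that the growth rate of a Laplace eigenfunction in a suitable direction determines its eigenvalue. This gives a valuation for which the metric has constant leading coefficients. The integration by parts used there is the one behind Tuynman's formula for Toeplitz operators \cite{t}.

In section \ref{s4} we show that the valuation is monomial in suitable coordinates. The argument adapts the theorem of Grigoriev and Singer on the exponents of series solutions of differential equations \cite{grs,vdh}. In these coordinates the complex geodesic flow can be linearized, and its solutions are finite exponential sums.

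In section \ref{s5} we study the Euler equations \cite[Appendix 2]{ar}. The Borsuk--Ulam theorem shows that all their frequencies vanish at some non-zero point, and this yields the subgroup $K_1$. The local torus actions used there are modeled on the $F$-structures of \cite{cgv}. Section \ref{s6} proves the converse and the corollary, and section \ref{s7} lists some questions.

\section{Grauert Tubes and Some Growth Lemmas}\label{s2}

In sections \ref{s2}--\ref{s5} we assume that the tube of $g$ is entire and that $n=\dim G\ge1$. Let $S$ be the unit sphere of $g$ in $\g$. Realize $G$ as a group of unitary matrices. Let $A$ be the ring of regular functions on $G_\C$ and $\K$ its fraction field. The ring $A$ consists of the $G$-finite holomorphic functions, and it is the direct sum of the finite-dimensional eigenspaces of the Laplacian $\Delta\ge0$. We use the following properties of the tube.

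\begin{enumerate}
\item Each geodesic extends to an entire curve in $G_\C$, and
\[
\Phi:G\times\g\to G_\C,\qquad \Phi(k,v)=k\Exp(iv),
\]
is a real analytic diffeomorphism carrying the adapted complex structure to that of $G_\C$ \cite[Lemma 2.2 and \S3]{abi}.
\item The function $u=|v|$ on $G_\C$ is plurisubharmonic and left $G$-invariant. Along a unit speed geodesic, $u(\gamma(z))=|\im z|$ \cite{gs,ls}.
\end{enumerate}

We regard every function of $v$ as a function on $G_\C$ by means of $\Phi$. Let $g_\C$ be the holomorphic extension of $g$, and put $\Gamma(f,f')=-g_\C^{-1}(\partial f,\partial f')$. Then
\[
\Delta(ff')=f\Delta f'+f'\Delta f+2\Gamma(f,f'),\qquad \Delta f=\dv\Gamma(f,\cdot),
\]
where the divergence is taken with respect to the invariant holomorphic volume form. We write $dV$ for Haar measure on $G_\C$.

\begin{lemma}\label{type}
Each $f\in A$ satisfies $|f|\le Ce^{Cu}$. The map $\Exp$ extends to an entire map $\g_\C\to G_\C$, with $\|\Exp(\zeta)^{\pm1}\|\le Ce^{C|\zeta|}$.
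\end{lemma}

\begin{proof}
For $X\in S$ the subharmonic function $u(\exp zX)$ depends only on $\im z$, so it is convex in $\im z$. It vanishes only for $\im z=0$. Hence $u(k\exp isX)\ge cs$ for $s\ge1$, and the polar decomposition gives the first claim.

It follows that $\|\Exp(zv)^{\pm1}\|\le Ce^{C|z||v|}$ for $v\in\g$ and $z\in\C$. The homogeneous Taylor term of degree $j$ is therefore at most $C(C'|v|/j)^j$ on $\g$. The same bound holds on $\g_\C$ with a larger $C'$, which proves the second claim.
\end{proof}

The extended map is the exponential map of $g_\C$. So every complex geodesic is entire of exponential type.

Let $F\not\equiv0$ be entire of exponential type on $\g_\C$ and bounded on $\g$. By the Plancherel--P\'olya theorem \cite[Ch.~16]{h},
\[
h_F(v)=\sup_{x\in\g}\,\limsup_{y\to\infty}\,y^{-1}\log|F(x+iyv)|
\]
is the supporting function of a compact convex set, and $|F(x+iv)|\le e^{h_F(v)}\sup_\g|F|$. For almost every $v$ we have
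\begin{equation}\label{regular}
y^{-1}\log|F(iyv)|\to h_F(v)
\end{equation}
as $y\to\infty$ outside a set of finite logarithmic measure.

To see this, let $j(\zeta)=\limsup y^{-1}\log|F(y\zeta)|$, with upper regularization $j^*$. Then $j^*(iv)\le h_F(v)$, and Hartogs' lemma gives the reverse inequality. By \cite{bt}, $j=j^*$ off a pluripolar set, and such a set meets $i\g$ in measure zero. Now \eqref{regular} follows from the Ahlfors--Heins theorem in one variable \cite[Ch.~7]{bo}.

For $f\in A\setminus\{0\}$, let $h_f$ be the maximum of $h_{f_j\circ\Exp}$, where $f_j$ runs through a basis of the span of the left translates of $f$.

\begin{lemma}\label{indicator}
The functions $h_f$ are convex, positively homogeneous and unchanged by left translation of $f$. They are uniformly Lipschitz on finite-dimensional subspaces of $A$, and satisfy:
\begin{enumerate}
\item $|f(k\Exp(x+iv))|\le e^{h_f(v)}\sup_G|f|$ for $k\in G$ and $x,v\in\g$;
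\item for almost every $(k,v)$, we have $y^{-1}\log|f(\Phi(k,yv))|\to h_f(v)$ in the sense of \eqref{regular};
\item $h_{ff'}=h_f+h_{f'}$ and $h_{f+f'}\le\max(h_f,h_{f'})$.
\end{enumerate}
Moreover $\Phi^*dV=J(v)\,dk\,dv$, and there is a supporting function $\iota\ge0$ such that $J\le Ce^{2\iota}$ and $y^{-1}\log J(yv)\to2\iota(v)$ in the same sense.
\end{lemma}

\begin{proof}
The first assertions, (1), and the inequality in (3) follow from the definition. For almost every $v$, the elements of the span of the translates whose type along $\Exp(iyv)$ is less than $h_f(v)$ form a proper subspace. This subspace contains $f(k\,\cdot)$ only for a null set of $k$, which gives (2). Additivity follows from (2) and continuity.

Put $\Xi(\zeta)=d\Exp_\zeta\cdot\Exp(\zeta)^{-1}$, an endomorphism of $\g_\C$ which is real for $\zeta\in\g$. In the right-invariant frame one finds $J(v)=c|F(iv)|$, where $F(\zeta)=\det(\Xi(\zeta)+\Xi(-\zeta))$. This function is even and of exponential type, and it is bounded on $\g$ by Bernstein's inequality. Take $2\iota=h_F$.
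\end{proof}

For holomorphic $f$, let $\varrho f$ be the radial derivative $\frac{d}{dy}f(\Phi(k,yv))|_{y=1}$.

\begin{lemma}\label{gauss}
For $f\in A\setminus\{0\}$ we have
\[
\Gamma(f,u^2)=\varrho f,\qquad |\varrho f-h_ff|\le e^{h_f}\sup_G|f|.
\]
\end{lemma}

\begin{proof}
Extend the squared distance of $g$ holomorphically near the diagonal. At $(\gamma(a),\gamma(b))$, for a unit speed geodesic $\gamma$, it equals $(a-b)^2$, and its gradient in the first variable is $2(a-b)\dot\gamma(a)$. Taking $a=iy$ and $b=-iy$ shows that $\partial u^2$ is $g_\C$-dual to $-iy\dot\gamma(iy)$. This proves the identity near $G$, hence everywhere by analyticity.

The inequality is Cauchy's estimate at $z=i$ for $f(k\Exp(zv))e^{izh_f(v)}$, which is bounded by $\sup_G|f|$ on the upper half-plane.
\end{proof}

We will use formal products $b=\prod b_j^{s_j}$ with $b_j\in A\setminus\{0\}$ and real $s_j\ge0$. Only $|b|$ and $d\log b$ will occur. Put $h_b=\sum s_jh_{b_j}$ and
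\[
d(b)=\max_Sh_b,\qquad \delta(b)=\max_S(h_b+\iota),\qquad Z_t(b)=\int|b|^2e^{-u^2/t}\,dV.
\]
Lemma \ref{indicator} gives
\begin{equation}\label{diverge}
\int|b|^2e^{-2\delta'u}\,dV=\infty\qquad\text{for }\delta'<\delta(b).
\end{equation}
It does not by itself exclude a large subexponential loss in $Z_t(b)$. The next lemma does.

\begin{lemma}\label{open}
Suppose $d(b)>0$, and put $\delta=\delta(b)$. For all large $t$,
\[
c\,t^{-1}e^{t\delta^2}\le Z_t(b)\le C\,t^ne^{t\delta^2}.
\]
\end{lemma}

\begin{proof}
The upper bound follows from $|b|^2J\le Ce^{2\delta u}$.

We next check that, for each $B$, the holomorphic functions in $L^2(e^{-2Bu}dV)$ form a finite-dimensional space. Elements of $A$ are dense in it by the Peter--Weyl theorem, and they satisfy $d(f)\le B$ by \eqref{diverge}. Bernstein's inequality along geodesics gives $|\nabla f|\le B\sup_G|f|$ on $G$. Finite dimensionality now follows from the Arzel\`a--Ascoli theorem.

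Write $|b|^2=|w|^2e^{-\varphi_0}$, where $w=\prod b_j^{\lceil s_j\rceil}\in A$ and $\varphi_0\le Cu+C$ is plurisubharmonic. Let $\mathcal H$ be the space of holomorphic functions lying in $L^2(e^{-\varphi_0-2\delta'u}dV)$ for some $\delta'<\delta$. It is finite-dimensional, and $w\notin\mathcal H$ by \eqref{diverge}. Put
\[
I(R)=\int_{R\le u\le R+1}|b|^2e^{-2\delta u}\,dV .
\]

Fix a smooth convex function $\psi$ vanishing on $(-\infty,-1]$, with $\psi'\le1$, and with $\psi''>0$ on $[0,1]$. For large $R$ the weight
\[
\varphi_R=\varphi_0+(2\delta-2/R)u+\psi(u-R)/R
\]
is plurisubharmonic. On $\{R\le u\le R+1\}$ it satisfies $i\partial\bar\partial\varphi_R\ge cR^{-1}i\partial u\wedge\bar\partial u$ and $\varphi_R\ge\varphi_0+2\delta u-C$.

Let $\chi$ be a cut-off equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The canonical bundle of the Stein manifold $G_\C$ is trivialized by the invariant volume form. H\"ormander's estimate for forms of top degree \cite{d} therefore gives a function $\zeta_R$ with
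\[
\bar\partial\zeta_R=w\,\bar\partial\chi(u-R),\qquad \int|\zeta_R|^2e^{-\varphi_R}dV\le CR\,I(R).
\]
Since $\varphi_R\le\varphi_0+(2\delta-1/R)u$, the function $\chi(u-R)w-\zeta_R$ belongs to $\mathcal H$. If $R\,I(R)\to0$ along a sequence $R\to\infty$, these functions converge locally uniformly to $w$, so that $w\in\mathcal H$. Hence $I(R)\ge c/R$ for all large $R$. Taking $R=t\delta$ gives the lower bound.
\end{proof}

\section{The Laplacian at Infinity}\label{s3}

Let $b=\prod b_j^{s_j}$ satisfy $d(b)>0$, with all $s_j\ge10(n+1)$. Put $\varphi=u^2/t$. We write $\E$, $\Var$ and $\|\cdot\|$ for the expectation, variance and $L^2$ norm of the probability measure
\[
Z_t(b)^{-1}|b|^2e^{-\varphi}\,dV .
\]
Normalize $\sup_G|b_j|=1$ and put $m_j=e^{h_{b_j}}/|b_j|\ge1$. The proof of the upper bound in Lemma \ref{open} still applies after inserting the factor $m_j^{2s_j}$. So $\E\,m_j^{2s_j}\le Ct^{n+1}$, and
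\begin{equation}\label{moment}
\|m_j\|=O(t^{1/4}).
\end{equation}

Let $R=b_1/b_2$, and define
\[
\lambda=\log|R|^2,\qquad \xi=\Gamma(\log R,\cdot),\qquad \sigma=\dv\xi+\xi\log b-\xi\varphi .
\]
Thus $\xi$ is a meromorphic vector field, and $\sigma$ is its divergence with respect to our measure.

\begin{lemma}\label{parts}
The following hold as $t\to\infty$ with $b$ fixed.
\begin{enumerate}
\item $\E(\sigma\tau)=-\E(\xi\tau)$ whenever $\tau$ is a linear combination of $1$, $\varphi$ and the $\log|b_j|^2$.
\item $\|\sigma\|\le(2t)^{-1}\sqrt{\Var\lambda}+O(t^{-3/4})$.
\item $\liminf\re\E\,\Gamma(\log R,\log R)\ge\liminf\E\,|u^{-1}\varrho\log R|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Stokes' theorem with cut-offs depending on $u$. The density vanishes to high order along the poles. Apart from these poles, all the terms grow at most exponentially in $u$, while the density has Gaussian decay.

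Put $F=\dv\xi+\xi\log b$, which is meromorphic. The same identity holds for $\tau=\overline F$, and gives $\E(\sigma\overline F)=0$. It also holds for $\tau=\overline{\xi\varphi}$, since then $\xi\tau=\partial\bar\partial\varphi(\xi,\bar\xi)\ge0$ and monotone convergence applies. Therefore
\begin{equation}\label{bochner}
\|\sigma\|^2=-\E(\sigma\,\overline{\xi\varphi})=\E\,\partial\bar\partial\varphi(\xi,\bar\xi)\ge\frac2t\,\E|\xi u|^2=\frac1{2t}\,\E|u^{-1}\varrho\log R|^2 .
\end{equation}
Here we used the plurisubharmonicity of $u$ and Lemma \ref{gauss}.

By Lemma \ref{gauss}, both $\varrho\log b_j$ and $\log|b_j|$ differ from $h_{b_j}$ by at most $m_j$. With \eqref{moment} this gives
\[
\xi\varphi=t^{-1}\varrho\log R=\frac{\lambda}{2t}+\epsilon,\qquad\|\epsilon\|=O(t^{-3/4}).
\]
Since $\E\sigma=0$, the first equality in \eqref{bochner} and the Cauchy--Schwarz inequality prove (2). Finally,
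\[
\E\,\Gamma(\log R,\log R)=\E(\xi\lambda)=-\E(\sigma\lambda)=2t\|\sigma\|^2+O(t^{1/4}\|\sigma\|),
\]
and (3) follows from \eqref{bochner}.
\end{proof}

\begin{lemma}\label{flat}
Let $f_1,f_2$ be eigenfunctions of $\Delta$ with eigenvalues $e_1,e_2$, let $w\in A\setminus\{0\}$, and put $b_\theta=wf_1^{1+\theta}f_2^{1-\theta}$. If $d(b_\theta)$ equals a constant $d>0$ for $|\theta|\le\frac12$, then $e_1=e_2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{parts} with $R=f_1/f_2$, $b=f_1f_2b_\theta^\kappa$ and $t=T/\kappa$, where $\kappa$ is large. Put $\tau_\theta=\log|b_\theta|^2-u^2/T$ and
\[
N_T(\kappa,\theta)=\log Z_t(b)=\log\int|f_1f_2|^2e^{\kappa\tau_\theta}dV .
\]
This is a convex function of $(\kappa,\kappa\theta)$. Define
\[
\alpha_T=\frac{\kappa^2}T\,\partial_\kappa^2N_T=\frac{\Var(\kappa\tau_\theta)}T,\qquad
\beta_T=\frac1T\,\partial_\theta^2N_T=\frac{\kappa^2\Var\lambda}T .
\]

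We have $\dv\xi=e_1-e_2-\xi\log(f_1f_2)$, so $\sigma=e_1-e_2+\kappa\,\xi\tau_\theta$. Since $\E\sigma=0$, Lemma \ref{parts}(1) gives $e_1-e_2=\E(\sigma\,\kappa\tau_\theta)$. Fix $(\kappa,\theta)$ and $\varepsilon>0$. By Lemma \ref{parts}(2), for all large $T$,
\begin{equation}\label{gap}
|e_1-e_2|\le\big(\tfrac12\sqrt{\beta_T}+o(1)\big)\sqrt{\alpha_T}\le\varepsilon(\beta_T+1)+\varepsilon^{-1}\alpha_T .
\end{equation}

We now average over $(\kappa,\theta)$. Write $\delta(b)=\kappa d+c(\kappa,\theta)$, so that
\[
c(\kappa,\theta)=\max_S\big(h_{f_1f_2}+\iota+\kappa(h_{b_\theta}-d)\big).
\]
This function is uniformly bounded and non-increasing in $\kappa$. Hence it has a limit as $\kappa\to\infty$ for each $\theta$. By Lemma \ref{open} and convexity,
\[
T^{-1}N_T\to\kappa d^2+2d\,c+c^2/\kappa
\]
locally uniformly in the interior of the parameter range.

A smooth convex function $\psi$ on $[a,a+3L]$ satisfies
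\[
\int_{a+L}^{a+2L}\psi''\le L^{-1}\big(\psi(a+3L)-\psi(a+2L)-\psi(a+L)+\psi(a)\big).
\]
Apply this to $N_T/T$ for $\kappa\in[M,4M]$, and again for $\theta\in[-\frac13,\frac13]$. In both cases the term $\kappa d^2$ cancels. Consider means over $[2M,3M]\times[-\frac19,\frac19]$, and take upper limits as $T\to\infty$. For $\beta_T$ the result is at most a constant $C$ independent of $M$. For $\alpha_T$ it tends to $0$ as $M\to\infty$, by dominated convergence, because $c(\kappa,\theta)$ has a limit.

Fatou's lemma and \eqref{gap} now give $|e_1-e_2|\le\varepsilon(C+1)$ for every $\varepsilon>0$.
\end{proof}

\begin{proposition}\label{valuation}
There is a non-trivial real valuation $-\deg$ on $\K$, trivial on $\C$ and invariant under left translation by $G$, with the following property. Its value group $\Lambda\subset\R$ carries a real symmetric bi-additive form $q$ such that
\begin{equation}\label{leading}
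\deg\big(\Gamma(\log f,\log f')-q(\deg f,\deg f')\big)<0
\end{equation}
for all $f,f'\in\K^*$. Moreover $q(a,a)\ge a^2$ for all $a\in\Lambda$.
\end{proposition}

Here $\deg0=-\infty$.

\begin{proof}
\emph{Step 1: choice of a direction.} By Zorn's lemma there is a minimal closed set $\Sigma\subset S$ on which every $h_f$ attains its maximum over $S$. By rational approximation, so does $h_b$ for every formal product $b$. By minimality, for each non-empty relatively open $U\subset\Sigma$ there is $w\in A$ with $d(w)>0$ whose maximum points on $\Sigma$ all lie in $U$.

Suppose that eigenfunctions $f_1,f_2$ satisfy $h_{f_1}=h_{f_2}$ on such a set $U$. For large $j$, the maximum points on $\Sigma$ for $w^jf_1^{1+\theta}f_2^{1-\theta}$, $|\theta|\le\frac12$, all lie in $U$. Lemma \ref{flat} then shows that the two eigenvalues are equal.

Now let $V,V'$ be distinct eigenspaces. For each $v$, the numbers $h_f(v)$ with $f\in V\setminus\{0\}$ form a set of at most $\dim V$ elements. This set depends continuously on $v$, and the same holds for $V'$. So the set $B\subset\Sigma$ where the two value sets meet is closed.

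We claim that $B$ has no interior. Otherwise choose an interior point at which the union of the two value sets has the greatest number of elements. Choose $f_1\in V$ and $f_2\in V'$ with $h_{f_1}=h_{f_2}$ at that point. The equality persists nearby, since otherwise the number of values would increase. This contradicts the previous paragraph.

By Baire's theorem there is $v_0\in\Sigma$ at which eigenfunctions with different eigenvalues always have different values of $h$. Put $\deg f=h_f(v_0)$, and extend this to $\K$. By Lemma \ref{indicator}, $-\deg$ is a $G$-invariant valuation. It is non-trivial because $\Delta$ has more than one eigenvalue.

\emph{Step 2: the form $q$.} The eigencomponents of a non-zero $f\in A$ have distinct degrees. So exactly one of them has degree $a=\deg f$, the others have lower degree, and its eigenvalue $e(a)$ depends only on $a$. Thus $\deg(\Delta f-e(a)f)<a$. The product rule gives \eqref{leading} on $A$, with
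\[
2q(a,a')=e(a+a')-e(a)-e(a').
\]
The Leibniz rule for $\Gamma$ shows that $q$ is bi-additive and that \eqref{leading} extends to $\K$.

\emph{Step 3: positivity.} Let $a=\deg R$, where $R=f_1/f_2$ with $f_j\in A$. Write
\[
\Gamma(\log R,\log R)-q(a,a)=P/(f_1f_2)^2,\qquad P\in A.
\]
If $P=0$, omit it in what follows. Given $\varepsilon>0$, let $U\subset S$ be the neighborhood of $v_0$ defined by
\[
h_P<2h_{f_1f_2},\qquad|h_{f_1}-h_{f_2}-a|<\varepsilon .
\]

Choose $w$ as in Step 1 for $U\cap\Sigma$. Let $b_0=w^{s_1}f_1^{s_2}f_2^{s_3}P^{s_4}$, where $s$ is a positive vector close to $(1,0,0,0)$ at which the convex function $s\mapsto d(b_0)$ is differentiable. The maximum points of $h_{b_0}$ on $\Sigma$ lie in $U$. By differentiability, each of $h_{f_1},h_{f_2},h_P$ is constant on the set of all maximum points on $S$. So all of these lie in $U$.

Take $b=b_0^\kappa$ with $\kappa$ large. Then the maximum points of $h_b+\iota$ lie in $U$, and so do those of $h_b+\iota+\frac12h_P-h_{f_1f_2}$. The maximum of the second function is therefore less than $\delta(b)$. Lemmas \ref{indicator} and \ref{open} give $\E|P/(f_1f_2)^2|\to0$.

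They also show that, with probability tending to one, $v/|v|\in U$ and $u\ge t\delta(b)/2$. By Lemma \ref{gauss} and \eqref{moment}, we then have $|u^{-1}\varrho\log R-a|<2\varepsilon$ with probability tending to one. Lemma \ref{parts}(3) yields $q(a,a)\ge a^2$ on letting $\varepsilon\to0$.
\end{proof}

\section{The Holomorphic Geodesic Flow of $G_\C$}\label{s4}

Let $r=\dim(\Lambda\otimes\R)$. Abhyankar's inequality says that $r$ plus the transcendence degree of the residue field is at most $n$. The form $q$ on $\Lambda\otimes\R$ dominates the square of the natural map $\Lambda\otimes\R\to\R$. Hence $q$ is positive semi-definite, $q(a,\cdot)\ne0$ for $a\in\Lambda\setminus\{0\}$, and
\begin{equation}\label{range}
\text{there is }\nu_0\in\Lambda\otimes\R\text{ with }q(\nu_0,a)=a\text{ for all }a\in\Lambda .
\end{equation}

\begin{lemma}\label{abhyankar}
The residue field of $-\deg$ has transcendence degree $n-r$.
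\end{lemma}

\begin{proof}
By \eqref{leading} and \eqref{range}, some real linear combination $\xi$ of derivations $\Gamma(\log y,\cdot)$ satisfies
\begin{equation}\label{euler}
\deg\big(\xi f-(\deg f)f\big)<\deg f\qquad(f\ne0).
\end{equation}
Write $f\sim f'$ if $\deg(f-f')<\deg f$.

\emph{Step 1: exact eigenvectors.} We use the main theorem of \cite{adh} in the following form. A valued field of equicharacteristic zero, with a derivation preserving the maximal ideal, has a spherically complete immediate extension to which the derivation extends with the same property. Let $L$ be such an extension of $\K$. Each element of $L^*$ has the form $f(1+\epsilon)$ with $f\in\K^*$ and $\deg\epsilon<0$, so \eqref{euler} holds in $L$.

On $\{\deg<a\}$ the operator $\xi-a$ multiplies each leading term by a non-zero number. By successive approximation and spherical completeness, it is bijective there. So each $f$ of degree $a$ satisfies $f\sim c$ for a unique $c$ in $L_a=\ker(\xi-a)$. The ring $\cR=\bigoplus L_a$ is thus isomorphic to the graded ring of the valuation on $\K$. We must show that it has transcendence degree $n$.

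\emph{Step 2: approximation.} We claim that for $f\in\K$ and $C>0$ there is $\tilde f\in\cR$ with $\deg(f-\tilde f)<-C$. Suppose not. Subtracting leading terms gives $c_j\in L_{a_j}$ and $f_j=c_0+\dots+c_{j-1}$ with $f-f_j\sim c_j$, where the $a_j$ decrease strictly to a finite limit $a$.

We will use the following consequence of \eqref{euler}. If $\deg z=a_j$, then
\begin{equation}\label{indicial}
\deg\sum_ie_i\,\xi^iz=\max_i\deg e_i+a_j ,
\end{equation}
except for finitely many $j$ which depend only on the leading terms of the $e_i$. Indeed, the leading coefficient is a non-zero polynomial in $a_j$.

Call a differential polynomial $P$ over $\C$ \emph{steady} if $P(f_j)\sim P(f)$ for all large $j$. Since $\K$ has finite transcendence degree, some $P\ne0$ vanishes at $f$, and this $P$ is not steady. Take a non-zero unsteady $P$ of least degree, and expand
\[
P(x+z)=\sum_\alpha P_\alpha(x)z^\alpha,\qquad z^\alpha=\prod_i(\xi^iz)^{\alpha_i}.
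\]
Every non-zero $P_\alpha$ with $\alpha\ne0$ is steady. For these put $\gamma_\alpha=\deg P_\alpha(f)+|\alpha|a$, and let $\gamma$ be the largest of these numbers.

The value $\gamma$ is attained only for $|\alpha|=1$. Otherwise take a longest $\alpha$ attaining it, and lower one entry to get $\alpha'\ne0$. Expand $P_{\alpha'}(f_j+c_j)-P_{\alpha'}(f_j)$ for large $j$. By \eqref{indicial}, the part linear in $c_j$ has degree $\gamma-|\alpha'|a+(a_j-a)$. The other terms have degree less than $\gamma-|\alpha'|a$, by the choice of $\alpha$. So the difference has degree greater than $\deg P_{\alpha'}(f)$, which contradicts steadiness.

Consequently, for large $j$ and $\deg z\le a_j$, the terms of $P(f_j+z)$ that are non-linear in $z$ have degree less than $\gamma$. Put $\beta=\gamma-a$. By \eqref{indicial}, $\deg(P(f)-P(f_j))=\beta+a_j$ for large $j$. As $P$ is unsteady, this forces $\deg P(f)\le\gamma$. Hence
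\[
\deg P(f_j)=\beta+a_j>\gamma\qquad\text{for all large }j.
\]

Fix a large $j_0$. Modulo elements of degree less than $\gamma$, we have for $j>j_0$
\[
P(f_j)\equiv P(f_{j_0})+\sum_{|\alpha|=1}P_\alpha(f_{j_0})\,(c_{j_0}+\dots+c_{j-1})^\alpha .
\]
The right side lies in $\cR$. Its homogeneous components have degrees in a fixed finite set, or of the form $s+a_l$, where $l<j$ and $s\le\beta$ lies in a fixed finite set. One of these degrees is $\beta+a_j$. If $\beta+a_j=s+a_l$, then $s<\beta$. So $a_l-a_j$ is bounded below by a positive constant, which bounds $l$. Hence the $a_j$ take only finitely many values, a contradiction.

\emph{Step 3: independence.} Let $x_1,\dots,x_n$ be a transcendence basis of $\K$. By $G$-invariance, right-invariant vector fields do not raise degrees. The derivations $\partial/\partial x_j$ are $\K$-linear combinations of these fields, so they raise degrees by at most a constant $C$. Choose $\tilde x_j\in\cR$ with $\deg(\tilde x_j-x_j)<-C$. Taylor's formula gives $Q(\tilde x)\sim Q(x)$ for every non-zero polynomial $Q$. So the $\tilde x_j$ are algebraically independent.
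\end{proof}

Valuations as in Lemma \ref{abhyankar} have finitely generated value group and admit local uniformization \cite[Theorem 1.1]{kk}. That is, given finitely many non-zero elements of the valuation ring, there is a model of $\K$ on which the center is a generically smooth point of codimension $r$. Moreover, each given element is a unit times a monomial in a fixed regular system of parameters there.

Let $\cP=A\otimes S(\g_\C)$ be the ring of regular functions on $T^*G_\C$. Let $D=\{H,\cdot\}$ be the holomorphic geodesic vector field.

\begin{proposition}\label{action}
There are an identification $\Lambda=\Z^r$, a connected complex manifold $O$ mapped locally biholomorphically to $T^*G_\C$, and holomorphic first integrals $I=(I_1,\dots,I_r)$ on $O$ with independent differentials, such that $H=\frac12q(I,I)$. On $O$, every $F\in\cP$ is a finite sum $\sum_{\mu\in\Z^r}F^\mu$ with
\begin{equation}\label{weights}
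\{I_j,F^\mu\}=i\mu_jF^\mu,\qquad DF^\mu=i\,q(\mu,I)F^\mu .
\end{equation}
The $\mu$ which occur span $\R^r$.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} Choose $y_1,\dots,y_r\in\K$ whose degrees are a basis of $\Lambda$. Choose $z_1,\dots,z_{n-r}$ of degree zero with algebraically independent residues. Uniformize the following elements, inverting those of positive degree:
\begin{itemize}
\item the $y_j$, the $z_k$, and generators of $A$;
\item the derivatives of $\log y_j$ and $z_k$ along a left-invariant frame;
\item $\Gamma(\log y_j,\log y_l)-q(\deg y_j,\deg y_l)$, $\Gamma(\log y_j,z_k)$ and $\Gamma(z_k,z_l)$.
\end{itemize}
The elements in the last line have negative degree by \eqref{leading}, so they vanish on the center.

After a monomial change in $GL_r(\Z)$, the $y_j$ are themselves regular parameters. Then $(y,z)$ are holomorphic coordinates near a general point $(0,z^0)$ of the center. Use the $\deg y_j$ as the basis of $\Lambda$. Write the canonical one-form as
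\[
\Theta=-i\sum I_j\,d\log y_j+\sum\zeta_k\,dz_k .
\]
In the coordinates $(y,w)$, where $w=(z,I,\zeta)$, the elements of $\cP$ have poles only along $y_1\cdots y_r=0$. Off this divisor we obtain a map to $T^*G_\C$ preserving $\Theta$, hence a local biholomorphism. Also $H=\frac12q(I,I)+O(y)$, and Hamilton's equations read
\[
\dot y_j=y_j\big(i(qI)_j+O(y)\big),\qquad\dot w=O(y).
\]

\emph{Step 2: linearization.} By \eqref{range} there is a real $I^0$ with $(qI^0)_j=-\deg y_j>0$. For initial points near $y=0$, $w=(z^0,I^0,0)$, the $y_j$ decay exponentially as $t\to+i\infty$. So $W=\lim w(t)$ exists and is holomorphic. From now on $I$ denotes the corresponding components of $W$.

The limits $Y_j=\lim y_j(t)e^{-i(qI)_jt}$ also exist, and $Y_j=y_j(1+O(y))$ and $W=w+O(y)$. Thus $(Y,W)$ are coordinates on a polydisc, in which
\[
\dot Y_j=i(qI)_jY_j,\qquad\dot W=0,\qquad H=\tfrac12q(I,I).
\]
Let $O$ be the complement of $Y_1\cdots Y_r=0$ in this polydisc.

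\emph{Step 3: finiteness.} Expand $F\in\cP$ as $\sum F_\mu(W)Y^\mu$. The exponents $\mu_j$ are bounded below. Take $I$ real and close to $I^0$, with the $(qI)_j$ linearly independent over $\mathbb Q$. Such $I$ are dense, because $q(\mu,\cdot)\ne0$ for $\mu\ne0$.

Along a trajectory, $F$ is then an absolutely convergent series with distinct real frequencies $q(\mu,I)$. By Lemma \ref{type} it is also entire of exponential type at most $B$, with $B$ locally uniform in the initial point. Hence $F_\mu(W)=0$ unless $q(\mu,I)\le B$. Since the $(qI)_j$ are positive and bounded away from zero, this leaves a fixed finite set of $\mu$. By the identity theorem, all the other $F_\mu$ vanish identically. Put $F^\mu=F_\mu Y^\mu$.

\emph{Step 4: the brackets.} Since $H$ is quadratic on fibers, $\mathcal L_D\Theta=dH$. Consider the term
\[
Y^\mu\Big(\sum a_j(W)\,d\log Y_j+\sum b_k(W)\,dW_k\Big)
\]
of $\Theta$, with $\mu\ne0$. The $d\log Y_j$ components of the identity give $q(\mu,I)a_j=0$, so $a_j=0$. The remaining components then give $b_k=0$.

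Thus $\Theta$ is invariant under the fields $iY_j\partial/\partial Y_j$. Its values on them are functions of $W$, and they equal $I_j$, as one sees at $Y=0$. So these are the Hamiltonian fields of the $I_j$, which proves \eqref{weights}. No non-zero combination of them annihilates $\cP$, which proves the last claim.
\end{proof}

Put $\omega_\mu=q(\mu,I)$. These functions are distinct for distinct $\mu\in\Z^r$. Let $V\subset\cP$ be a finite-dimensional subspace, invariant under left translations and under dilations of the fibers. Let $M(V)$ be the set of $\mu$ occurring in elements of $V$, and put
\[
\chi_V(s)=\prod_{\mu\in M(V)}(s-\omega_\mu),\qquad N=|M(V)|.
\]

\begin{lemma}\label{minpoly}
The coefficient of $s^{N-j}$ in $\chi_V$ is a homogeneous polynomial of degree $j$ on $\g^*$, and is a first integral. At real points of $\g^*$ all the roots are real. At a general point, $\chi_V$ is the minimal polynomial of $-i\,d/dt$ on the restriction of $V$ to the trajectory.
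\end{lemma}

\begin{proof}
By \eqref{weights}, $\chi_V$ is the only monic polynomial of degree $N$, with meromorphic functions on $O$ as coefficients, such that $\chi_V(-iD)D^lF=0$ for all $F\in V$ and $l\ge0$. This is a linear system with coefficients in $\cP$. Its unique solution is therefore rational, left-invariant and homogeneous, and it is annihilated by $D$.

Uniqueness persists on specializing to a general point $p$, which gives the last claim. There the roots are frequencies of functions of exponential type at most $C|p|$, so they are bounded by $C|p|$. The rational coefficients are thus locally bounded, hence polynomial. For general real $p$ the trajectory is bounded, so the roots are real. By continuity this holds for all real $p$.
\end{proof}

Let $\cF$ be the real vector space of functions $q(\nu,I)$, $\nu\in\R^r$. Give it the inner product $\langle q(\nu,I),q(\nu',I)\rangle=q(\nu,\nu')$, which is well defined and positive definite. Then $H=\frac12\sum\omega_a^2$ for any orthonormal basis $\omega_a$ of $\cF$, and
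\begin{equation}\label{bracket}
\{\omega,F^\mu\}=i\langle\omega,\omega_\mu\rangle F^\mu\qquad(\omega\in\cF).
\end{equation}
We view a subspace $\fk\subset\g$ as a space of linear functions on $\g^*$. Let $\cF(\fk)\subset\cF$ be spanned by the roots of $\chi_\fk$, and let $H_\fk$ be half the sum of the squares of an orthonormal basis of $\cF(\fk)$.

\begin{lemma}\label{split}
The function $H_\fk$ is a quadratic form on $\g^*$ with $0\le H_\fk\le H$. Its null space is the set where all the roots of $\chi_\fk$ vanish. The difference $H-H_\fk$ Poisson commutes with $\fk$. If $\fk'\subset\fk$, then $H_{\fk'}\le H_\fk$.
\end{lemma}

\begin{proof}
Choose $V\supset\g$ as above, generating $\cP$. The roots of $\chi_V$ span $\cF$. They generate a ring $\mathcal B$ integral over $S(\g_\C)$, whose fraction field is a Galois extension of $\C(\g^*)$.

The Galois group permutes the roots of $\chi_\fk$. For $X\in\fk$ it permutes the components $X^\mu$ in the same way, since these are given by Lagrange interpolation in $-iD$. It preserves the Poisson bracket, because derivations extend uniquely to algebraic extensions. By \eqref{bracket} it therefore acts orthogonally on $\cF(\fk)$. So $H_\fk$ is Galois invariant and integral, hence a polynomial, and it is homogeneous of degree two.

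Evaluation at a real point of $\g^*$ extends to a homomorphism $\mathcal B\to\C$, which is real on $\cF$ by Lemma \ref{minpoly}. This gives the inequalities and the description of the null space. Finally, $H-H_\fk$ is a sum of squares of elements orthogonal to $\cF(\fk)$, and these commute with $\fk$ by \eqref{bracket}.
\end{proof}

\section{The Euler Equations and the Chain of Subgroups}\label{s5}

The next lemma uses no Lie theory. It rests on the fact that the antipodal map reverses the flow of a quadratic vector field.

\begin{lemma}\label{bu}
Let $D$ be a homogeneous quadratic vector field on a Euclidean space $E\ne0$, tangent to the spheres. Let $\chi_p(s)$ be a monic polynomial of degree $N$ whose coefficients are polynomial first integrals. Suppose that for general $p$ it has simple roots and is the minimal polynomial of $-i\,d/dt$ on the trajectory $p(t)$. Then $\chi_p(s)=s^N$ for some $p\ne0$.
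\end{lemma}

\begin{proof}
Suppose not. Let $l=\dim E$, and work on the unit sphere $S^{l-1}$.

\emph{Step 1: the frequencies.} Let $\omega_1,\dots,\omega_N$ be the roots, as algebraic functions of $p$. They are homogeneous of degree one. At real points they are real, and their set is symmetric under $\omega\mapsto-\omega$.

Let $\ft\subset\R^N$ be the subspace defined by all the integer linear relations which the $\omega_j$ satisfy identically. Let $\cW$ be the group of coordinate permutations preserving $\ft$. It contains the Galois group, and an element acting as $-1$ on $\ft$.

The values of the roots at $p$ determine a $\cW$-orbit $X(p)\subset\ft\setminus\{0\}$. A $\cW$-invariant polynomial evaluated on $X(p)$ is an even polynomial first integral. So $X(p)$ is continuous in $p$, constant on trajectories, and equal to $X(-p)$.

Call $p$ \emph{generic} if it is general as in the statement and its roots satisfy no further integer relations. Generic points are dense. For generic $p$ and $x\in X(p)$ we have $p(t)=\sum e^{ix_jt}p^j$ with all $p^j\ne0$. By Kronecker's theorem, the closure of this trajectory is $\{\sum e^{i\tau_j}p^j:\tau\in\ft\}$.

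There is $\varepsilon>0$ such that, for every $p$ and $x\in X(p)$,
\begin{equation}\label{common}
\ft_x=\{x'\in\ft:\ x'_j=x'_k\text{ whenever }|x_j-x_k|<2\varepsilon\}\ne0 .
\end{equation}
Otherwise there would be a convergent sequence of counterexamples, with $\varepsilon\to0$ and with the same set of equations. Its limit would be a non-zero solution of those equations.

\emph{Step 2: local torus actions.} Fix $p_0$ and $x^0\in X(p_0)$. Let $\T\subset(\R/2\pi\Z)^N$ be the torus with Lie algebra
\[
\{\tau\in\ft:\ \tau_j=\tau_k\text{ whenever }x^0_j=x^0_k\}.
\]
For a value $c=x_j^0$, write $\tau_c=\tau_j$. Then $\tau_{-c}=-\tau_c$.

Choose $\varepsilon_0<\varepsilon$ less than a quarter of the gaps between these values. Let $U$ be the set of $p$ for which $X(p)$ has a point within $\varepsilon_0$ of $x^0$ in the maximum norm. For $p\in U$, let $p^{(c)}$ be the part of $p(t)$ with frequencies within $\varepsilon_0$ of $c$, evaluated at $t=0$. It is given by a Cauchy integral, so it is analytic in $p$. Put
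\[
\tau\cdot p=\sum_ce^{i\tau_c}p^{(c)} .
\]
At generic points this is a group action preserving orbit closures. By continuity it is an action of $\T$ on $U$ preserving $X(p)$.

The trajectory through $-p$ is $-p(-t)$. Hence $\tau\cdot(-p)=-((-\tau)\cdot p)$. It follows that no orbit contains a pair of antipodal points. Indeed, every element of $\T$ has the form $2\tau$, and if $(2\tau)\cdot p=-p$ then
\[
-(\tau\cdot p)=(-\tau)\cdot(-p)=\tau\cdot p ,
\]
which is impossible on the sphere.

Choose a smooth odd function $\psi$ equal to $1$ on $\T\cdot p_0$. Choose a smooth function $\beta$ of the invariants of $X(p)$, supported in $U$, with $\beta(p_0)=1$. Then
\[
F(p)=\beta(p)\int_\T\psi(\tau\cdot p)\,d\tau
\]
is smooth, odd, $\T$-invariant and non-zero at $p_0$. By compactness, finitely many such functions have no common zero. They define an odd map $\mathbf F:S^{l-1}\to\R^M\setminus\{0\}$.

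\emph{Step 3: the rank.} Let $p$ be generic, $x\in X(p)$, and $0\ne x'\in\ft_x$. The curve $s\mapsto\sum e^{isx_j'}p^j$ is a non-constant orbit of a one-parameter group, by Step 2 with $p_0=p$. So its velocity is non-zero. By \eqref{common}, it lies in the orbit of each of the chosen tori whose domain $U$ contains $p$. The components of $\mathbf F$ belonging to the other tori vanish near $p$. Hence $d\mathbf F$ has rank less than $l-1$ at generic points, and therefore everywhere.

Since $\mathbf F$ does not vanish, parametric transversality gives a linear map $\pi:\R^M\to\R^{l-1}$ such that $0$ is a regular value of $\pi\circ\mathbf F$. By the rank bound, $\pi\circ\mathbf F$ has no zero. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: necessity]
Put $\fk_0=\g$ and $H_0=H$. Given $\fk_j$, let $H_{j+1}=H_{\fk_j}$, and let $\fk_{j+1}\subset\g$ be the annihilator of the null space of $H_{j+1}$. By Lemma \ref{split} and induction,
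\[
Q_j:=H_j-H_{j+1}\ge0,\qquad\fk_{j+1}\subset\fk_j .
\]
Both $Q_j$ and $H_{j+1}$ are forms on $\fk_j^*$, and $H_j$ is definite there. Also $Q_j=(H-H_{j+1})-(H-H_j)$ Poisson commutes with $\fk_j$.

Suppose that $\fk_j$ is a non-zero subalgebra. We show that $\fk_{j+1}$ is a proper subalgebra of it. Since $H-H_{j+1}$ commutes with $\fk_j$, the geodesic flow projects to the Euler flow of $H_{j+1}$ on $\fk_j^*$. This flow preserves $H_j$, which is a function of $I$. The linear system defining $\chi=\chi_{\fk_j}$ has coefficients in $S(\fk_j)$, so $\chi$ depends only on the point of $\fk_j^*$. Lemmas \ref{minpoly}, \ref{split} and \ref{bu} show that the null space $\mathcal N\subset\fk_j^*$ of $H_{j+1}$ is non-zero. Thus $\fk_{j+1}\ne\fk_j$.

Each $y\in\mathcal N$ is a zero of the Euler field. The linearization $L$ at $y$ annihilates $\mathcal N$. On $\fk_j^*/\mathcal N=\fk_{j+1}^*$ it induces, up to sign, the product of the skew form $y([\cdot,\cdot])$ on $\fk_{j+1}$ with the definite form $2H_{j+1}$. The induced operator is therefore skew-symmetric for a definite inner product.

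Now differentiate the identity $\chi_p(-iD)p=0$ at $y$. We have $\chi_y=s^N$, and $D^kp$ vanishes at $y$ for $k\ge1$. So $L^N$ takes values in $\R y\subset\mathcal N$. The induced operator is thus nilpotent as well as skew-symmetric, hence zero. So every $y\in\mathcal N$ annihilates $[\fk_{j+1},\fk_{j+1}]$, and $\fk_{j+1}$ is a subalgebra.

The chain ends with $\fk_{m+1}=0$, and then $H=Q_0+\dots+Q_m$. Let $K_j$ be the closure of the connected subgroup with Lie algebra $\fk_j$. The element $Q_j\in S^2\fk_j$ is invariant under $K_j$, and it defines a non-negative form on the dual of the Lie algebra of $K_j$. This proves \eqref{chain}.
\end{proof}

\section{The Metrics Given by a Chain}\label{s6}

Suppose now that $H$ is positive definite and has the form \eqref{chain}. The $Q_j$ Poisson commute, and the flow of $Q_j$ fixes $p|_{\fk_j}$. Applying these flows in order shows that the geodesic through the identity with initial covector $p$ is
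\begin{equation}\label{geodesic}
\gamma(t)=\exp(tX_0)\exp(tX_1)\cdots\exp(tX_m),\qquad X_j=dQ_j(p)\in\fk_j .
\end{equation}
Formulas of this kind are known; see \cite{jsv} and its references. In particular $\Phi$ is defined on all of $G\times\g$.

\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
First let every $Q_j$ be definite, so that it defines a bi-invariant metric on $K_j$. The multiplication map $K_0\times\dots\times K_m\to G$ is the quotient by a free isometric action of $K_1\times\dots\times K_m$. Here $a\in K_j$ sends $(k_{j-1},k_j)$ to $(k_{j-1}a^{-1},ak_j)$.

A left-trivialized covector $p$ pulls back to a covector whose $j$-th component is a $K_j$-conjugate of $p|_{\fk_j}$. So the quotient metric has Hamiltonian \eqref{chain}. Its tube is entire, since quotients of compact entire manifolds by free isometric actions of compact groups are entire \cite{a,s2}.

In general, add to each $Q_j$ a definite invariant form multiplied by $\varepsilon>0$. Fix a non-zero initial covector and an orthonormal basis $e_a$ depending continuously on $\varepsilon\ge0$. Let $U_\varepsilon$ and $V_\varepsilon$ be the matrices, in the left-invariant frame, of the Jacobi fields with initial data $(e_a,0)$ and $(0,e_a)$. By \eqref{geodesic} they are entire and depend continuously on $\varepsilon$.

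For $\varepsilon>0$ and $\im z>0$, the matrix $U_\varepsilon(z)$ is invertible and $U_\varepsilon^{-1}V_\varepsilon$ is symmetric with positive definite imaginary part \cite[\S\S5--6]{ls}. By Hurwitz's theorem, $U_0$ is invertible on the upper half-plane, and $\im(U_0^{-1}V_0)\ge0$ there. Since $U_0^{-1}V_0=z\,\mathrm{Id}+O(z^2)$, the minimum principle makes this inequality strict.

Hence evaluation at $z=i$ maps the real Jacobi fields bijectively onto $T_{\gamma(i)}G_\C$. This says that $\Phi$ is a local diffeomorphism off the zero section, and it clearly is one along the zero section. The pull-back of the complex structure of $G_\C$ is then an adapted complex structure on all of $TG$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noncompact}]
If the tube is entire, the sectional curvature is non-negative \cite{ls}. By the splitting theorem \cite{cg}, the group is then isometric to $\R^l\times M$ with $M$ compact, and its isometries respect this product.

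A maximal compact subgroup $K$ fixes a point of $\R^l$ and acts freely on the corresponding copy of $M$. The closed manifolds $K$ and $M$ are homotopy equivalent, so they have the same dimension. Thus $M$ is $K$ with a left-invariant metric.

The tube of $M$ is entire, since $TM$ is the fixed set of the holomorphic involution induced by $-1$ on $\R^l$. Theorem \ref{main} now applies. The converse follows by taking products.
\end{proof}

\section{Remarks and Questions}\label{s7}

The form $Q_0$ in \eqref{chain} is allowed to be degenerate. An example is $|p_1|^2+|p_1+p_2|^2$ on $K\times K$. It is isometric to a bi-invariant metric, although it is not bi-invariant for the given group structure when $K$ is non-abelian.

For each metric not of the form \eqref{chain} the tube has finite radius. Our proof gives no bound for this radius. It would be interesting to estimate it in terms of the distance from the set of chain metrics.

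The remaining question of this kind, also raised in \cite{abi}, concerns homogeneous spaces $G/K$. Section \ref{s5} depends on the fact that $p\mapsto-p$ has no fixed point on the reduced phase space away from zero. This fails in general when there is isotropy, for example on symmetric spaces. Is every compact homogeneous metric with an entire tube a quotient of a chain metric on some transitive group?

\end{document}
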